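\documentclass[a4paper,11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\theoremstyle{remark}\newtheorem*{finalremark}{Final remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Contact graphs of stress-free homothetic packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth, strictly convex, centrally symmetric body in the plane other than an ellipse. Dewar conjectured that every $(2,2)$-sparse planar graph is the contact graph of a stress-free homothetic packing of $C$, and proved this for a comeagre set of bodies. We show that the conjecture is false, even for a dense set of bodies with $C^\infty$ boundary of positive curvature. We also replace the comeagre set by an explicit class. The conjecture holds whenever no boundary arc of $C$ solves an algebraic differential equation, in particular whenever no boundary arc is analytic, and the stress-free packings are then dense among all packings with the given contact graph. The conjecture also holds for the $\ell_q$ unit ball for every irrational $q>1$.
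\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout, a \emph{regular symmetric body} is a smooth and strictly convex body $C\subset\R^2$ with $C=-C$. Here smooth means that each boundary point has only one supporting line. We write $\|\cdot\|_C$ for the norm with unit ball $C$. A \emph{$C$-packing} is a family of homothets $C_v=r_vC+p_v$, $v\in V$, with positive \emph{radii} $r_v$ and pairwise disjoint interiors; $V$ is finite unless we say otherwise. The touching pairs are the edges of the \emph{contact graph} $G=(V,E)$. The packing is \emph{independent}, or \emph{stress-free}, if no non-zero system of forces acting along the normals at the contacts leaves every body in equilibrium. A graph is \emph{$(2,k)$-sparse} if each subgraph on $n\geq 2$ vertices has at most $2n-k$ edges, and \emph{$(2,k)$-tight} if in addition $|E|=2|V|-k$.

Schramm \cite{schramm90} extended the Koebe--Andreev--Thurston theorem by showing that every planar graph is the contact graph of a $C$-packing. Far fewer graphs occur if the radii are chosen at random. Connelly, Gortler and Theran \cite{cgt} proved that a disc packing with generic radii is independent and has a $(2,3)$-sparse contact graph, and they asked whether all $(2,3)$-sparse planar graphs arise in this way. Related questions for squares and spheres are studied in \cite{squares,spheres}. For regular symmetric bodies the known results are due to Dewar. To state them, call $C$ \emph{universal} if every $(2,2)$-sparse planar graph is the contact graph of an independent $C$-packing.

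\begin{theorem}\cite[Theorems 1.3 and 1.5]{dewar}\label{t:dewar}
\begin{enumerate}[(i)]
\item Let $C$ be a regular symmetric body other than an ellipse. For almost all $r\in\R^{V}_{>0}$, every $C$-packing with radii $r$ has a $(2,2)$-sparse planar contact graph, and is independent if that graph is $(2,2)$-tight.
\item The universal bodies are comeagre in the space of centrally symmetric planar convex bodies with the Hausdorff metric.
\end{enumerate}
\end{theorem}

Part (ii) is proved by perturbing the body separately for each graph, so it does not say whether any given body is universal. Dewar proposed that there are no exceptions apart from ellipses. (Planarity of the graph is left implicit in his statement.)

\begin{conjecture}\cite[Conjecture 1.4]{dewar}\label{conj}
Every regular symmetric body other than an ellipse is universal.
\end{conjecture}

Our first result disproves this. For $x,y\in\partial C$, we say that $y$ is \emph{conjugate} to $x$ if $y$ is parallel to the tangent line of $C$ at $x$.

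\begin{theorem}\label{t:counter}
Let $C$ be a regular symmetric body and let $y$ be conjugate to $x$. Suppose that $\partial C$ coincides near $x$ and near $y$ with one and the same ellipse centred at the origin. Then there is a $(2,2)$-tight planar graph $G$ such that every $C$-packing with contact graph $G$ is dependent and has algebraically dependent radii.

The non-elliptical bodies that satisfy this hypothesis and have $C^\infty$ boundary of positive curvature are dense among the centrally symmetric planar convex bodies.
\end{theorem}

For example, one may take the body with support function $1+\epsilon\chi$, where $\epsilon>0$ is small and $\chi\not\equiv0$ is any $\pi$-periodic $C^\infty$ function that vanishes near the multiples of $\pi/2$.

Thus two arbitrarily short arcs can destroy universality. Our second result shows that every counterexample must contain a special arc. Put
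\[
g(s):=\|(1,s)\|_C \qquad (s\in\R).
\]
We call $C$ \emph{differentially transcendental} if there is no open interval on which $g$ is analytic and satisfies $Q(s,g,g',\ldots,g^{(k)})=0$ for a non-zero real polynomial $Q$. This certainly holds if $\partial C$ contains no analytic arc.

\begin{theorem}\label{t:trans}
Let $C$ be a differentially transcendental regular symmetric body and let $G$ be a $(2,2)$-sparse planar graph. Then the independent packings form an open dense subset of the space of $C$-packings with contact graph $G$. In particular, $C$ is universal.
\end{theorem}

No further differentiability is assumed. Theorem \ref{t:trans} implies Theorem \ref{t:dewar}(ii), and it also provides explicit universal bodies with analytic boundary; see Section \ref{sec:trans}. The unit balls of the $\ell_q$ norms do satisfy algebraic differential equations, but a different argument deals with all but countably many of them.

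\begin{theorem}\label{t:lq}
For every irrational $q>1$, the body $\{(x_1,x_2):|x_1|^q+|x_2|^q\leq1\}$ is universal.
\end{theorem}

An independent packing survives any small change of its radii \cite[Section 3.5]{dewar}. Hence we obtain the converse of Theorem \ref{t:dewar}(i) for these bodies, while Theorem \ref{t:counter} shows that the converse fails on a dense set.

\begin{corollary}
Let $C$ be as in Theorem \ref{t:trans} or Theorem \ref{t:lq}. The radii of the $C$-packings with contact graph $G$ form a set of positive measure if and only if $G$ is planar and $(2,2)$-sparse.
\end{corollary}

The paper is arranged as follows. Section \ref{sec:prelim} collects notation and background. In Section \ref{sec:counter} we prove Theorem \ref{t:counter}, by showing that a sparse graph can force its packings to imitate a triangulated packing. In Section \ref{sec:two} we prove that the directions of any two contacts of a sparse packing can be varied independently. This is the geometric input for Theorems \ref{t:trans} and \ref{t:lq}, which are proved in Sections \ref{sec:prooftrans} and \ref{sec:lq}.

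\section{Preliminaries}\label{sec:prelim}

\subsection{Normals and packings}

Fix a regular symmetric body $C$. Its norm is $C^1$ away from the origin, and we denote the gradient by $\nu$. For $x,x'\in\partial C$ we have $\nu(x)\cdot x'\leq1$, with equality only if $x=x'$. The polar body $C^*$ is again a regular symmetric body, the map $\nu:\partial C\to\partial C^*$ is an orientation-preserving homeomorphism, and $x$ is an outer normal of $C^*$ at $\nu(x)$.

For distinct bodies of a packing we put
\[
\gamma_{vw}:=\|p_w-p_v\|_C-r_v-r_w,\qquad x_{vw}:=\frac{p_w-p_v}{\|p_w-p_v\|_C},\qquad \nu_{vw}:=\nu(x_{vw}).
\]
If $vw\in E$ then $\gamma_{vw}=0$, and the two bodies meet only at the \emph{contact point} $t_{vw}:=p_v+r_vx_{vw}$. Three smooth convex sets with disjoint non-empty interiors have no common point, so the segments $[p_v,p_w]$, $vw\in E$, form a plane drawing of $G$. The \emph{rigidity matrix} has as its rows the linear forms
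\[
(u_v)_{v\in V}\mapsto \nu_{vw}\cdot(u_w-u_v)\qquad(vw\in E).
\]
The packing is independent exactly when these rows are linearly independent, which is an open condition.

Let $S_{G,C}\subset\R^{3|V|}$ be the set of pairs $(p,r)$ that describe a $C$-packing with contact graph $G$.

\begin{lemma}[\cite{schramm90}, {\cite[Section 3.4]{dewar}}]\label{l:manifold}
If $G$ is planar then $S_{G,C}$ is non-empty, and the differentials $d\gamma_e$, $e\in E$, are linearly independent at each of its points. Thus $S_{G,C}$ is a $C^1$ manifold of dimension $3|V|-|E|$ with tangent space $\bigcap_{e}\ker d\gamma_e$.
\end{lemma}

By a theorem of Nash-Williams \cite{nw}, a graph is $(2,2)$-sparse if and only if its edges can be partitioned into two forests. The next lemma is a form of a result of White and Whiteley \cite{ww}, which is also used in \cite{dewar}.

\begin{lemma}\label{l:forests}
Let $G$ be $(2,2)$-sparse, and for each edge $e=vw$ let $a_e,b_e\in\R^2$ be linearly independent. Then the matrix with rows $u\mapsto(a_e+z_eb_e)\cdot(u_w-u_v)$ has an $|E|\times|E|$ minor that is a non-zero polynomial in the variables $z_e$.
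\end{lemma}

\begin{proof}
Take linearly independent vectors $n_1,n_2$, neither parallel to any $b_e$. Choose $z_e$ so that $a_e+z_eb_e$ is a non-zero multiple of $n_i$ when $e$ lies in the $i$-th forest. After scaling the rows and changing coordinates, the matrix is the direct sum of the oriented incidence matrices of the two forests, so its rows are independent.
\end{proof}

\subsection{Differentially transcendental bodies}\label{sec:trans}

The word ``analytic'' can be dropped from the definition.

\begin{lemma}\label{l:ode}
If $g$ is $C^k$ on an open interval and satisfies there a non-zero polynomial equation $Q(s,g,\ldots,g^{(k)})=0$, then $C$ is not differentially transcendental.
\end{lemma}

\begin{proof}
Among the equations that hold on some subinterval, choose one of least order $j$, and then of least degree in $g^{(j)}$. Its partial derivative with respect to $g^{(j)}$ is non-zero at some point of that subinterval. Near this point $g^{(j)}$ is an analytic function of $s,g,\ldots,g^{(j-1)}$, so $g$ is analytic.
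\end{proof}

\begin{remark}
Fix $N\in\mathbb{N}$ and an open interval $I$ with rational ends. The centrally symmetric convex bodies for which $g(s)-Ns^2$ is concave on $I$ form a closed set. It is nowhere dense, since it contains no polygon having a vertex in a direction with slope in $I$. So for a comeagre set of bodies $g$ is not $C^2$ on any interval. Regular symmetric bodies are also comeagre \cite[Section 4.2]{dewar}, and hence Theorem \ref{t:trans} implies Theorem \ref{t:dewar}(ii).
\end{remark}

\begin{remark}
For large $N$, the formula $\|(\cos\phi,\sin\phi)\|_C=N+\Gamma(1+\cos^2\phi)$ defines a regular symmetric body with analytic boundary. It is differentially transcendental, because the Gamma function satisfies no algebraic differential equation \cite{holder}.
\end{remark}

\section{Sparse graphs with no independent packing}\label{sec:counter}

The aim of this section is the following result, which holds for every regular symmetric body.

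\begin{proposition}\label{p:force}
Let $y$ be conjugate to $x$, and let $\mathcal{U}\subset\partial C$ be an open set containing $\pm x$ and $\pm y$. There is a $(2,2)$-tight planar graph $G$ such that every $C$-packing with contact graph $G$ contains four mutually touching bodies, with $x_{vw}\in\mathcal{U}$ for any two of them.
\end{proposition}

The idea is that vertices of degree two can be added without harming sparsity, while two bodies with many common neighbours must almost touch.

\subsection{Small bodies and small gaps}

\begin{lemma}\label{l:area}
Let $N>4$. The following hold in any $C$-packing.
\begin{enumerate}[(i)]
\item If $N$ bodies of radius at least $\rho$ touch $C_v$, then $\rho\leq r_v/(\sqrt N-2)$.
\item If $N$ bodies touch both $C_v$ and $C_w$, then $\gamma_{vw}\leq 2\min\{r_v,r_w\}/(\sqrt N-2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Shrink each of the $N$ bodies towards its contact point with $C_v$ until it has radius $\rho$. They now lie in $(r_v+2\rho)C+p_v$, and comparing areas gives $N\rho^2\leq(r_v+2\rho)^2$.

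(ii): By the triangle inequality, each common neighbour has radius at least $\gamma_{vw}/2$. Now apply (i) to $v$ and to $w$.
\end{proof}

\begin{lemma}\label{l:cusp}
\begin{enumerate}[(i)]
\item For a sequence of mutually touching triples $C_a,C_b,C_c$ with $r_c/r_a\to0$, we have $x_{ac}-x_{ab}\to0$.
\item Let $y$ be conjugate to $x$. For a sequence of mutually touching quadruples $C_a,C_b,C_c,C_d$ with $x_{ab}\to x$ and $\max\{r_c,r_d\}/\min\{r_a,r_b\}\to0$, all the vectors $x_{vw}$ approach the set $\{\pm x,\pm y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): We have $\nu_{ab}\cdot(p_b-p_a)=r_a+r_b$ and $\nu_{ab}\cdot(p_b-p_c)\leq r_b+r_c$. Hence
\[
\nu_{ab}\cdot x_{ac}\geq\frac{r_a-r_c}{r_a+r_c}\to1,
\]
and the claim follows from strict convexity and compactness.

(ii): By (i), $x_{ac},x_{ad}\to x$ and $x_{bc},x_{bd}\to-x$. Estimating as above,
\[
\nu_{ac}\cdot(p_d-p_c)\leq r_d-r_c\leq\nu_{bd}\cdot(p_d-p_c).
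\]
Since $\nu_{ac}-\nu_{bd}\to2\nu(x)$, this gives $\limsup\nu(x)\cdot x_{cd}\leq0$. Exchanging $c$ and $d$, we conclude that $\nu(x)\cdot x_{cd}\to0$. So $x_{cd}$ approaches $\{\pm y\}$.
\end{proof}

\subsection{Construction of the graphs}

Let $T_0$ be $K_4$ drawn on the sphere. Form $T_{j+1}$ from $T_j$ by inserting a vertex into every face and joining it to the three corners, and let $T_\infty:=\bigcup_jT_j$. A \emph{cell} is a face of some $T_j$. The vertex inserted into a cell at the next step is its \emph{child}, and the vertices inserted inside it at any step are its \emph{descendants}. The corners of a cell and its child span a copy of $K_4$, which we call a \emph{tetrad}. The three faces of a tetrad that contain the child are its \emph{subcells}.

Enumerate all pairs $(\Delta,a)$ in which $\Delta$ is a cell and $a$ is a corner of $\Delta$. To the $k$-th pair we assign a tetrad $Q_k=\{a,b,c,d\}$, where $b,c,d$ are descendants of $\Delta$ that lie in none of $Q_1,\ldots,Q_{k-1}$, as follows. Infinitely many descendants of $\Delta$ are adjacent to $a$; let $b$ be an unused one. Let $abc_0$ be a cell created by the insertion of $b$, and let $c_{i+1}$ be the child of $abc_i$. Put $c:=c_m$ and $d:=c_{m+1}$, where $m\geq k$ is so large that both are unused.

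We now define a graph $G_j$ in three steps.
\begin{enumerate}[(i)]
\item Take the vertices of $T_j$ and the edges of those $Q_k$ that are contained in $T_j$.
\item While the graph is disconnected, choose an edge $vw$ of $T_j$ that joins two components, and add a copy of $K_4$ on $v$, $w$ and two new vertices.
\item For each edge $vw$ of $T_j$, add $j$ new vertices adjacent to $v$ and $w$ only.
\end{enumerate}

\begin{lemma}\label{l:tight}
Each $G_j$ is planar and $(2,2)$-tight.
\end{lemma}

\begin{proof}
The graph $G_j$ is obtained from $T_j$ by gluing on planar graphs along single edges and then deleting edges, so it is planar. Each $Q_k$ meets the union of its predecessors in at most one vertex. Hence after step (ii) we have a connected graph all of whose blocks are copies of $K_4$. Such a graph is the edge-disjoint union of two spanning trees, and step (iii) preserves this property.
\end{proof}

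The next lemma plays the part that the ring lemma \cite{rs} plays for disc packings.

\begin{lemma}\label{l:limit}
Let $P^j$ be a $C$-packing with contact graph $G_j$ for infinitely many $j$. After translating and scaling the $P^j$ and passing to a subsequence, there is a cell $\Delta_0$ such that the bodies of the corners and descendants of $\Delta_0$ converge to an infinite $C$-packing with the following properties.
\begin{enumerate}[(i)]
\item Bodies that are adjacent in $T_\infty$ touch.
\item For every cell $abc$ contained in $\Delta_0$, the body of its child lies in the triangle $p_ap_bp_c$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely, using a diagonal argument, and so assume that all ratios of radii converge in $[0,\infty]$. By Lemma \ref{l:area}(ii),
\begin{equation}\label{e:near}
\gamma_{vw}/\min\{r_v,r_w\}\to0\qquad\text{for every edge $vw$ of $T_\infty$.}
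\end{equation}

We first claim that no vertex $v$ has three neighbours $w$ in $T_\infty$ with $r_w/r_v\to\infty$. Normalise so that $C_v=C$, and suppose $x_{vw}\to x_w$ for such a neighbour. By \eqref{e:near} and the smoothness of the norm, $\|p_w-z\|_C-r_w\to1-\nu(x_w)\cdot z$ for all $z\in\R^2$. Thus $C_w$ converges to a half-plane. Three half-planes cannot have pairwise disjoint interiors, which proves the claim.

Let $o$ be a vertex of $T_0$ of least radius, and from now on normalise so that $C_o=C$. Every vertex outside $T_0$ has three older neighbours. By the claim and induction, no radius tends to $0$. Also, at most two neighbours of $o$ have radius tending to $\infty$. Infinitely many $Q_k$ contain $o$, and these are otherwise disjoint, so one of them has bounded radii. Its bodies converge to a packing with contact graph $K_4$.

Call a subcell of a tetrad \emph{good} if the four bodies of the tetrad converge to homothets of $C$ and the subcell is a bounded face of the limiting drawing of $K_4$. Only one face is unbounded, so there is a good cell $\Delta_0$.

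Let $abc$ be any good cell and $z$ its child. The bodies $C_z$ converge to a set $D$ that is a homothet of $C$ or a half-plane. The interior of $D$ misses the four limiting bodies, so it lies in one face of their drawing. By \eqref{e:near}, $D$ touches $C_a$. The point of contact lies in none of the other three bodies, so the segment joining it to $p_a$ meets the drawing only at $p_a$. The same holds for $b$ and $c$. The face in question is therefore incident with $a$, $b$ and $c$, so it is the bounded triangle $p_ap_bp_c$. Hence $D$ is a homothet of $C$ lying in this triangle, and the three subcells of the tetrad $\{a,b,c,z\}$ are good. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:force}]
We show that $G=G_j$ works for all large $j$. Otherwise, for infinitely many $j$ there is a packing $P^j$ with contact graph $G_j$ that has no quadruple of the required kind. Consider the limit packing given by Lemma \ref{l:limit}. It is bounded, so only finitely many of its radii exceed any given positive number.

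Let $a$ be the child of $\Delta_0$. The three triangles at $p_a$ surround it. We can thus choose cells $\Delta_0\supset\Delta_1\supset\Delta_2\supset\cdots$, each obtained from the previous one by a single subdivision, such that for $i\geq1$ the cell $\Delta_i$ has $a$ as a corner and its closed angle at $p_a$ contains the direction $x$. The radius of the newest corner of $\Delta_i$ tends to $0$. By Lemma \ref{l:cusp}(i), these angles shrink to the direction $x$.

Let $Q_k=\{a,b,c,d\}$ be the tetrad assigned to $(\Delta_i,a)$, and note that $k\to\infty$ as $i\to\infty$. Since $p_b$ lies in the triangle of $\Delta_i$, we have $x_{ab}\to x$. Let $c_0,c_1,\ldots$ be the vertices used in the definition of $Q_k$. The convex function
\[
z\mapsto\|z-p_a\|_C+\|z-p_b\|_C-r_a-r_b
\]
vanishes at $p_a$ and $p_b$ and equals $2r_{c_l}$ at $p_{c_l}$. As $p_{c_{l+1}}$ lies in the triangle $p_ap_bp_{c_l}$, it follows that $r_{c_0}\geq r_{c_1}\geq\cdots$. By Lemma \ref{l:area}(i),
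\[
r_d\leq r_c\leq\min\{r_a,r_b\}/(\sqrt k-2)\qquad (k>4).
\]
By Lemma \ref{l:cusp}(ii), we may now fix $i$ so large that $x_{vw}\in\mathcal{U}$ for all distinct $v,w\in Q_k$. For large $j$ the same holds in $P^j$, and $Q_k$ is a subgraph of $G_j$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t:counter}}

\begin{proof}[Proof of Theorem \ref{t:counter}]
After a linear change of coordinates the ellipse is the unit circle. Let $\mathcal{U}$ be an open neighbourhood of $\{\pm x,\pm y\}$ in $\partial C$ that lies on this circle, and take $G$ from Proposition \ref{p:force}. The norm $\|\cdot\|_C$ is the Euclidean norm on the open cone spanned by $\mathcal{U}$. So in any $C$-packing with contact graph $G$, some four bodies have the centres, radii and contact normals of four mutually touching discs. The corresponding six rows of the rigidity matrix involve eight columns and annihilate the translations and the infinitesimal rotation. They are therefore dependent. The four radii satisfy Descartes' relation $(\sum 1/r_v)^2=2\sum1/r_v^2$.

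For the density statement, let $K$ be any centrally symmetric convex body. Choose $x,y\in K$ maximising $\det(x,y)$, and use coordinates in which $x=(1,0)$ and $y=(0,1)$. Then $K\subset[-1,1]^2$. Arc length on the part of $\partial K$ from $x$ to $y$, indexed by the angle $\phi$ of the outer normal, gives a measure $\mu$ on $[0,\pi/2]$ with
\begin{equation}\label{e:close}
\int(-\sin\phi,\cos\phi)\,d\mu(\phi)=y-x.
\end{equation}
Fix a small $\eta>0$. The measure $(1-\eta)\mu+\eta\,d\phi$ also satisfies \eqref{e:close}. It is a weak limit of $C^\infty$ densities $\rho\geq\eta$ that equal $1$ near $0$ and $\pi/2$. Adding small multiples of two fixed bump functions supported in $(0,\pi/2)$, we can make these densities satisfy \eqref{e:close} exactly while keeping them positive. The curve
\[
\phi\mapsto x+\int_0^\phi\rho(\sigma)(-\sin\sigma,\cos\sigma)\,d\sigma
\]
is then a $C^\infty$ arc of positive curvature from $x$ to $y$ that begins and ends along the unit circle. It can be made arbitrarily close to the original arc. Do the same between $y$ and $-x$, and reflect in the origin. This gives bodies arbitrarily close to $K$ that satisfy the hypothesis. Finally, the ellipses form a closed nowhere dense set, so they may be discarded.
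\end{proof}

\section{Varying the directions of two contacts}\label{sec:two}

For an edge $e=vw$, let $\theta_e$ be the locally defined polar angle of $p_w-p_v$. Then
\[
d\theta_e=\tau_{vw}\cdot(dp_w-dp_v),
\]
where $\tau_{vw}=-\tau_{wv}$ is a positive multiple of the anticlockwise rotation of $x_{vw}$ by $\pi/2$. Thus $\tau_{vw}$ is an anticlockwise tangent vector of $\partial C^*$ at $\nu_{vw}$.

\begin{proposition}\label{p:two}
Let $C$ be a regular symmetric body, $G$ a $(2,2)$-sparse planar graph, and $e,f$ distinct edges of $G$. Then $d\theta_e$ and $d\theta_f$ are linearly independent on every tangent space of $S_{G,C}$.
\end{proposition}

The proof begins with a version of the Cauchy sign count used in \cite{cgt,dewar}. In our setting the count can hold with equality, and the resulting graphs need a separate argument.

Suppose for the rest of this section that the proposition fails at some packing. By Lemma \ref{l:manifold} there is a relation
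\[
\sum_{h\in E}(b_h\,d\gamma_h+\alpha_h\,d\theta_h)=0
\]
on $\R^{3|V|}$, where $\alpha\neq0$ and $\alpha_h=0$ for $h\neq e,f$. Call $h$ \emph{marked} if $\alpha_h\neq0$. Let $H$ be a connected component of the graph formed by the edges with $(b_h,\alpha_h)\neq(0,0)$, with its plane drawing. The coefficients of $dp_v$ and $dr_v$ give, at each vertex $v$ of $H$,
\begin{equation}\label{e:equil}
\sum_w(b_{vw}\nu_{vw}+\alpha_{vw}\tau_{vw})=0,\qquad\sum_wb_{vw}=0.
\end{equation}

\subsection{Counting signs}

Go anticlockwise through the edges of $H$ at a vertex. Write down the sign $\sgn b_h$ for an unmarked edge $h$, and the two signs $-\sgn\alpha_h,\ \sgn\alpha_h$, in this order, for a marked one.

\begin{lemma}\label{l:signs}
At each vertex of $H$, this cyclic sequence changes sign at least four times.
\end{lemma}

\begin{proof}
By \eqref{e:equil}, every affine function $\lambda$ on $\R^2$ satisfies
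\begin{equation}\label{e:test}
\sum_w\big(b_{vw}\lambda(\nu_{vw})+\alpha_{vw}\,\tau_{vw}\cdot\nabla\lambda\big)=0.
\end{equation}
If there is no sign change, then no edge at $v$ is marked and $\lambda=1$ violates \eqref{e:test}.

Suppose there are exactly two. Represent a change within a marked edge $vw$ by the point $\nu_{vw}\in\partial C^*$, and a change between consecutive edges by a point of $\partial C^*$ strictly between their normals. The line through these two distinct points crosses $\partial C^*$ transversally at both, and meets it nowhere else. Let $\lambda$ vanish on this line and be positive on the arc carrying the positive signs. An unmarked edge then has $b_{vw}\lambda(\nu_{vw})>0$. A marked edge has $\lambda(\nu_{vw})=0$ and $\alpha_{vw}\tau_{vw}\cdot\nabla\lambda>0$. Again \eqref{e:test} is violated.
\end{proof}

\begin{lemma}\label{l:tower}
For some $k\geq2$, the vertices of $H$ can be labelled $v_1,w_1,\ldots,v_k,w_k$ so that $H$ consists of $e=v_1w_1$, $f=v_kw_k$ and the cycles
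\[
Z_i:=v_i\,v_{i+1}\,w_i\,w_{i+1}\qquad(1\leq i<k).
\]
The sign of $b$ alternates around each $Z_i$. The edges of $e,Z_1,\ldots,Z_{i-1}$ lie on one side of $Z_i$, and those of $Z_{i+1},\ldots,Z_{k-1},f$ lie on the other.
\end{lemma}

\begin{proof}
Let $H$ have $n$ vertices. By sparsity, the total number of signs is at most $2(2n-2)+4=4n$. By Lemma \ref{l:signs}, equality holds. So $H$ has $2n-2$ edges, both $e$ and $f$ are marked edges of $H$, and each vertex has exactly four signs, which alternate. By Euler's formula the lengths $|F|$ of the faces satisfy $\sum_F(4-|F|)=4$.

Follow the signs around a face. They change at each corner and do not change along an unmarked edge. They do change along a marked edge, because the face sees the first of the two signs at one end and the second at the other. Hence every triangular face has an odd number of marked sides. There are only four marked sides in all. It follows that there are exactly four triangular faces, each with one marked side, and that all other faces are quadrilaterals with no marked side.

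The faces at $e=v_1w_1$ are thus triangles $v_1w_1v_2$ and $v_1w_1w_2$. Since $v_1$ and $w_1$ have four signs each, we have $v_2\neq w_2$, and $v_1,w_1$ have no further edges. This gives $Z_1$.

Suppose that we have found unmarked cycles $Z_1,\ldots,Z_i$ such that one side of $Z_i$ contains just the edges of $e,Z_1,\ldots,Z_{i-1}$, while the other side contains no edge at $v_i$ or $w_i$. On the latter side, consider the faces containing the paths $v_{i+1}v_iw_{i+1}$ and $v_{i+1}w_iw_{i+1}$. If one is a triangle, then $v_{i+1}w_{i+1}$ is marked and so equals $f$. All vertices found so far then have four signs, and we have exhausted $H$. Otherwise both faces are quadrilaterals, with fourth vertices $v_{i+2}$ and $w_{i+2}$. The edges $v_{i+1}v_{i+2}$ and $v_{i+1}w_{i+2}$ are the first and last of the remaining edges at $v_{i+1}$. They are unmarked, and two signs remain at $v_{i+1}$, so they are distinct and there are no others. The same holds at $w_{i+1}$. This gives $Z_{i+1}$, and we continue.

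Finally, adjacent edges of $Z_i$ are consecutive at their common vertex, so they have opposite signs.
\end{proof}

\subsection{Proof of Proposition \ref{p:two}}

\begin{proof}[Proof of Proposition \ref{p:two}]
For each edge $vw$ of $H$ define the affine function
\[
L_{vw}(z):=(b_{vw}\nu_{vw}+\alpha_{vw}\tau_{vw})\cdot(z-t_{vw}).
\]
Then $L_{wv}=-L_{vw}$. Since $L_{vw}(p_v)=-r_vb_{vw}$, equation \eqref{e:equil} says that $\sum_wL_{vw}=0$ at each vertex $v$. If $vw$ is unmarked, then $L_{vw}$ has the sign of $-b_{vw}$ on $C_v\setminus\{t_{vw}\}$.

For $1\leq i<k$, let $\Pi_i$ be the closed polygon with vertices
\[
t_{v_iv_{i+1}},\quad t_{w_iv_{i+1}},\quad t_{w_iw_{i+1}},\quad t_{v_iw_{i+1}}.
\]
Its sides are chords of four different bodies, so it is simple. Put $\Pi_0:=\{t_e\}$ and $\Pi_k:=\{t_f\}$. By Lemma \ref{l:tower}, two of these chords in the same body have non-interlacing ends, so $\Pi_0,\ldots,\Pi_k$ are pairwise disjoint. Moreover, $\Pi_i$ can be deformed into $Z_i$ through the interiors of the bodies, with its vertices fixed, and no other contact point is crossed in doing so. Hence
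\begin{equation}\label{e:separate}
\Pi_i\text{ separates }\Pi_{i-1}\text{ from }\Pi_{i+1}\qquad(1\leq i<k).
\end{equation}

Summing the vertex equations over $v_1,w_1,\ldots,v_i,w_i$ gives
\[
\Lambda_i:=L_{v_iv_{i+1}}+L_{v_iw_{i+1}}=-L_{w_iv_{i+1}}-L_{w_iw_{i+1}}.
\]
Evaluate the first expression at the vertices of $\Pi_i$ on $C_{v_i}$, and the second at those on $C_{w_i}$. As $b$ alternates around $Z_i$, we find that $\Lambda_i$ has the sign of $b_{v_iv_{i+1}}$ at the first two vertices of $\Pi_i$ and the opposite sign at the last two. So the line $m_i:=\{\Lambda_i=0\}$ crosses $\Pi_i$ exactly twice, once in the interior of $C_{v_i}$ and once in the interior of $C_{w_i}$.

By symmetry, for $1<i\leq k$ the zero line of $L_{v_iv_{i-1}}+L_{v_iw_{i-1}}$ crosses $\Pi_{i-1}$ exactly twice, again once in the interior of each of $C_{v_i}$ and $C_{w_i}$. For $i<k$ this line is $m_i$, by the equation at $v_i$. For $i=k$ we call it $m_k$. The equations at $v_1$ and $v_k$ show that $t_e\in m_1$ and $t_f\in m_k$.

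Choose a point $z_i\in m_i$ between the two disjoint open segments cut from $m_i$ by the interiors of $C_{v_i}$ and $C_{w_i}$. Necessarily $z_1=t_e$ and $z_k=t_f$. By the above, both $z_i$ and $z_{i+1}$ lie inside $\Pi_i$.

We claim that $\Pi_{i-1}$ lies inside $\Pi_i$ for $1\leq i<k$. This holds for $i=1$. If it holds for some $i<k-1$, then $\Pi_{i+1}$ lies outside $\Pi_i$ by \eqref{e:separate}. The closed region bounded by $\Pi_i$ therefore misses $\Pi_{i+1}$. It contains the point $z_{i+1}$, which is inside $\Pi_{i+1}$, so the whole region is inside $\Pi_{i+1}$. This proves the claim. Taking $i=k-1$ and using \eqref{e:separate} once more, we see that $t_f=z_k$ lies outside $\Pi_{k-1}$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t:trans}}\label{sec:prooftrans}

Let $G$ be a $(2,2)$-sparse planar graph. We may assume $|E|\geq2$. By Proposition \ref{p:two}, the packings with no vertical edge are dense in $S_{G,C}$. Let $U$ be any non-empty open set of such packings. We must find an independent packing in $U$.

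Orient each edge $e=vw$ so that $p_w-p_v=\xi_e(1,s_e)$ with $\xi_e>0$; after shrinking $U$, the orientation does not depend on the packing. On $U$ we have
\begin{equation}\label{e:normal}
\nu_{vw}=\Big(\frac{r_v+r_w}{\xi_e},\,0\Big)+g'(s_e)\,(-s_e,1).
\end{equation}
In view of Lemma \ref{l:forests}, our task is to show that the functions $g'(s_e)$ satisfy no algebraic relation. The slopes $s_e$ are not independent variables, since there may be many more of them than the dimension of $U$. We only use that their differentials are pairwise independent.

\subsection{Relations force regularity}

The two lemmas below adapt standard devices from the regularity theory of functional equations; see J\'arai \cite{jarai}. We give full proofs because our manifold is only $C^1$. Let $U'\subset U$ be open and $F\subset E$. For each $e\in F$, let $\psi_e$ be a continuous function on $s_e(U')$ that is not $C^1$ on any interval. Let $W$ be a polynomial in variables $y_e$, $e\in F$, whose coefficients are $C^1$ functions on $U'$. Suppose that $W$ vanishes on $U'$ when we substitute $y_e=\psi_e(s_e)$.

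\begin{lemma}\label{l:reg1}
If every $\psi_e$ is differentiable almost everywhere, then all coefficients of $W$ vanish identically.
\end{lemma}

\begin{proof}
Suppose not, and choose a counterexample of least degree over all open subsets of $U'$. Shrink $U'$ so that each coefficient is either identically zero or nowhere zero, and not all are zero. Discard from $F$ the variables that do not occur; at least one remains. By minimality, no $\partial W/\partial y_e$ vanishes on an open set after the substitution, so we may assume that all of them are nowhere zero. By the implicit function theorem, each $\psi_e(s_e)$ is then locally a $C^1$ function of the point of $U'$ and the values $\psi_f(s_f)$, $f\neq e$.

Fix $e\in F$ and $\sigma\in s_e(U')$. By Proposition \ref{p:two}, each $s_f$ with $f\neq e$ is a submersion on the hypersurface $\{s_e=\sigma\}$. At almost every point of this hypersurface, all these $\psi_f$ are therefore differentiable at $s_f$. Hence $\psi_e$ is differentiable at $\sigma$. This shows that all the $\psi_e$ are differentiable everywhere.

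A derivative is continuous at a comeagre set of points. So the hypersurface $\{s_e=\sigma\}$ contains a point at which every $\psi_f'$ with $f\neq e$ is continuous at $s_f$. By the chain rule, $\psi_e'$ is continuous at $\sigma$. Thus $\psi_e$ is $C^1$, a contradiction.
\end{proof}

\begin{lemma}\label{l:reg2}
Suppose that $F=F_1\sqcup F_2$, that $\psi_e=g'$ for $e\in F_1$, and that $W$ has total degree at most one in the variables $y_e$, $e\in F_2$. Then all coefficients of $W$ vanish identically.
\end{lemma}

\begin{proof}
Write the relation as
\begin{equation}\label{e:linear}
c_0+\sum_{e\in F_2}c_e\psi_e(s_e)=0,
\end{equation}
where $c_0$ and the $c_e$ are polynomials in the $g'(s_h)$, $h\in F_1$, with $C^1$ coefficients. As $g$ is convex, $g'$ is monotone and so differentiable almost everywhere. If every $c_e$ vanishes identically then so does $c_0$, and we finish by applying Lemma \ref{l:reg1} to each of them. Otherwise shrink $U'$ and discard zero terms, so that $F_2\neq\emptyset$ and every $c_e$ is nowhere zero. We shall show that each $\psi_e$, $e\in F_2$, is locally of bounded variation. It is then differentiable almost everywhere, and \eqref{e:linear} contradicts Lemma \ref{l:reg1}.

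Fix $e\in F_2$ and a point of $U'$. Intersecting $U'$ with a generic affine subspace through this point, we obtain a small $C^1$ surface $\Sigma$ on which the $ds_h$, $h\in E$, remain pairwise independent. Choose a linear function $u$ on $\R^{3|V|}$ such that $du$ is independent of each $ds_h$ on $\Sigma$. Then $(s_e,u)$, and $(s_e,s_f)$ for any $f\neq e$, are local coordinates on $\Sigma$.

Let $\chi(u)$ be a $C^1$ bump function of integral $1$, with small support about the value of $u$ at the chosen point. Multiply \eqref{e:linear} by $\chi(u)/c_e$ and integrate along the curve $\{s_e=\sigma\}\subset\Sigma$. For $\sigma$ in a small interval, a change of variable in each term gives
\begin{equation}\label{e:integral}
\psi_e(\sigma)=-\int\chi(u)\frac{c_0}{c_e}\,du-\sum_{f\in F_2\setminus\{e\}}\int\chi(u)\frac{c_f}{c_e}\Big|\frac{\partial u}{\partial s_f}\Big|\,\psi_f(s_f)\,ds_f ,
\end{equation}
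where the partial derivative is taken with $s_e$ fixed.

By \eqref{e:normal}, the tangent plane of $\Sigma$ is cut out by linear equations whose coefficients are smooth functions of $(p,r)$ and the values $g'(s_h)$, $h\in E$. By Cramer's rule, the first integrand in \eqref{e:integral} and the factors multiplying the $\psi_f(s_f)$ are therefore Lipschitz functions of the point of $\Sigma$ and these values. Now hold the variable of integration fixed and let $\sigma$ vary. The point moves along a uniformly Lipschitz curve. By pairwise independence, each $s_h$ is monotone along this curve, and hence so is the bounded function $g'(s_h)$. Thus all integrands in \eqref{e:integral} have uniformly bounded variation in $\sigma$, and so $\psi_e$ has bounded variation.
\end{proof}

\subsection{Derivations at a generic packing}

Let $O_k\subset\R$ be the open set of points near which $g$ is $C^k$; thus $O_1=\R$. For $j\geq1$ put $z_{e,j}:=g^{(j)}(s_e)$. This is a continuous function on the open set $\{s_e\in O_j\}\subset U$. The boundary of an open or closed set is nowhere dense, and each $s_e$ is an open map. By Baire's theorem we may therefore fix $P\in U$ such that:
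\begin{enumerate}[(i)]
\item no $s_e(P)$ lies on the boundary of any $O_k$;
\item any polynomial over $\Q$ in the coordinates of $(p,r)$ and the $z_{e,j}$ that is defined and zero at $P$ is zero near $P$.
\end{enumerate}
Let $k_e:=\sup\{k:s_e(P)\in O_k\}\in\{1,2,\ldots,\infty\}$. If $k_e$ is finite, put $y_e:=z_{e,k_e}$. By (i), the function $g^{(k_e)}$ is then not $C^1$ on any interval close to $s_e(P)$.

From now on we work with germs at $P$ of functions on $U$. Call the germs $z_{e,j}$ with $1\leq j<k_e$ the \emph{generators}. They are $C^1$. By (ii), the generators and the coordinates of $(p,r)$ generate over $\Q$ a field $K$ of $C^1$ germs. It has the subfields
\[
K_0:=\Q(p,r),\qquad K_1:=K_0(z_{e,1}:k_e\geq2).
\]
Call a polynomial over $K$ in the $y_e$ \emph{admissible} if it has total degree at most one in those $y_e$ with $k_e\geq2$. By Lemma \ref{l:reg2},
\begin{equation}\label{e:unique}
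\text{an admissible polynomial is determined by the germ that it represents.}
\end{equation}

Let $e,f$ be distinct edges. By Proposition \ref{p:two}, the matrix with rows $d\gamma_h$ ($h\in E$), $ds_f$ and $ds_e$ has independent rows at $P$. Take a maximal square submatrix that is invertible at $P$. The last column of its adjugate, padded with zeros, is a continuous vector field $X=X_{e,f}$ tangent to $U$, with
\[
Xs_f=0,\qquad (Xs_e)(P)\neq0.
\]
By \eqref{e:normal}, its components are polynomials over $K_0$ in the first derivatives $z_{h,1}$. For each generator we have $Xz_{h,j}=z_{h,j+1}Xs_h$. So by \eqref{e:unique}, $X$ defines a derivation from $K$ to the $K$-vector space of admissible polynomials.

Substitute rational numbers for the variables $y_h$, chosen so that $Xs_e$ stays non-zero. The result is a derivation $\delta=\delta_{e,f}:K\to K$ with
\begin{equation}\label{e:delta}
\delta s_f=0,\qquad\delta s_e\neq0,\qquad\delta K_0\subset K_1,\qquad\delta z_{h,j}=z_{h,j+1}\,\delta s_h\quad(j+1<k_h).
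\end{equation}
If $j+1=k_h$, then $\delta z_{h,j}$ is a rational multiple of $\delta s_h$.

\begin{lemma}\label{l:indep}
If $C$ is differentially transcendental, then the generators are algebraically independent over $K_0$.
\end{lemma}

\begin{proof}
Call a generator \emph{bound} if it belongs to a minimal algebraically dependent family of generators over $K_0$. A relation $Q=0$ of least degree on such a family has $\partial Q/\partial z\neq0$ in $K$ for each member $z$. Let $B$ be the set of edges $e$ for which some $z_{e,j}$ is bound, and suppose that $B\neq\emptyset$.

We first show that $k_e=\infty$ for all $e\in B$. Otherwise, let $j$ be largest such that $z_{e,j}$ is bound, and take a relation $Q$ as above that involves $z_{e,j}$. Choose any $f\neq e$ and apply $X=X_{e,f}$. The symbol $z_{e,j+1}$ occurs neither in $Q$ nor in the components of $X$. So it occurs in $XQ=0$ only through the term
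\[
\frac{\partial Q}{\partial z_{e,j}}\,(Xs_e)\,z_{e,j+1}.
\]
If $j+1=k_e$, this contradicts \eqref{e:unique}. If $j+1<k_e$, then $\delta_{e,f}Q=0$ expresses $z_{e,j+1}$ in terms of the other generators, contradicting the choice of $j$.

Next choose one relation as above for each edge of $B$, and let $Q$ be a generic rational linear combination of them. Then $Q$ involves a generator of each edge in $B$ and of no other edge, and its partial derivative with respect to each generator that occurs is non-zero. For $h\in B$, let $j_h$ be largest such that $z_{h,j_h}$ occurs, and put $c_h:=\partial Q/\partial z_{h,j_h}$. Let $K'$ be the field generated over $K_0$ by the generators of the edges outside $B$, and define
\[
M_n:=K'(z_{h,j}:h\in B,\ j\leq j_h+n)\qquad(n\geq0).
\]
We have $K_1\subset M_0$, and each $\delta_{e,f}$ maps $M_n$ into $M_{n+1}$. For any $n\geq1$ derivations $\delta_1,\ldots,\delta_n$ of this kind, we claim that
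\begin{equation}\label{e:symbol}
\sum_{h\in B}c_h\,(\delta_1s_h)\cdots(\delta_ns_h)\,z_{h,j_h+n}\in M_{n-1}.
\end{equation}
For $n=1$ this follows from $\delta_1Q=0$. To pass from $n$ to $n+1$, apply $\delta_{n+1}$ and note that the coefficients in \eqref{e:symbol} lie in $M_0$, so that their derivatives lie in $M_1\subset M_n$.

Let $e\in B$ and $n\geq|E|-1$. Choose the $\delta_i$ among the $\delta_{e,f}$, using every $f\neq e$ at least once. By \eqref{e:delta}, the term with $h=e$ is the only one in \eqref{e:symbol} with a non-zero coefficient. Hence $z_{e,j_e+n}\in M_{n-1}$. The fields $M_n$ therefore stabilise, and $K$ is finitely generated over $K'$.

Fix $e\in B$. The infinite family $(z_{e,j})_{j\geq1}$ has finite transcendence degree over $K'$. No generator of an edge outside $B$ is bound, so the family has the same transcendence degree over $K_0$. As $K_0$ is finitely generated, the family is algebraically dependent over $\Q$. Since $s_e$ is an open map, $g$ satisfies a non-zero polynomial differential equation near $s_e(P)$. This contradicts Lemma \ref{l:ode}.
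\end{proof}

\begin{proof}[Proof of Theorem \ref{t:trans}]
Each germ $g'(s_e)$ is a generator if $k_e\geq2$ and equals $y_e$ if $k_e=1$. By Lemma \ref{l:indep} and \eqref{e:unique}, these $|E|$ germs are algebraically independent over $K_0$. By \eqref{e:normal} and Lemma \ref{l:forests}, some $|E|\times|E|$ minor of the rigidity matrix is a non-zero polynomial in them over $K_0$. This minor does not vanish identically near $P$, so $U$ contains an independent packing. The independent packings are thus open and dense in $S_{G,C}$, which is non-empty by Lemma \ref{l:manifold}.
\end{proof}

\section{Proof of Theorem \ref{t:lq}}\label{sec:lq}

\subsection{Turning a packing}

We need the following consequence of Schramm's uniqueness theorem \cite{schramm91}, proved in \cite[Proposition 5.2]{dewar}. Let $T$ be a maximal planar graph, and prescribe three non-collinear centres for the corners of one face. Then each regular symmetric body has a unique packing with contact graph $T$ that has these three centres and has all other centres inside their triangle. This packing depends continuously on the body.

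\begin{lemma}\label{l:turn}
Let $C$ be a regular symmetric body and $G$ a planar graph with $|V|\geq3$. There is a connected component of $S_{G,C}$ on which every edge takes every direction.
\end{lemma}

\begin{proof}
Extend $G$ to a maximal planar graph $T$ on $V$. Let $R_\phi$ be rotation by $\phi$. Take the above packing for the body $R_{-\phi}C$, and apply $R_\phi$ to it. This gives a closed path $\beta(\phi)$ in $S_{T,C}$ along which the outer edges make one full turn. Two edges at a vertex never point in the same direction, so they have the same winding number. Hence every edge makes one full turn.

Let $\gamma:=(\gamma_h)_{h\in E(T)}$. By Lemma \ref{l:manifold}, $d\gamma$ has a right inverse $A(\phi)$ at $\beta(\phi)$ that is continuous and periodic in $\phi$. The maps $\zeta\mapsto\gamma(\beta(\phi)+A(\phi)\zeta)$ fix $0$ and have the identity as their derivative there. By the inverse function theorem with a parameter, for small $\epsilon>0$ there is a closed path uniformly close to $\beta$ on which $\gamma_h=0$ for $h\in E$ and $\gamma_h=\epsilon$ for $h\in E(T)\setminus E$. For small $\epsilon$ this path lies in $S_{G,C}$, and every edge still makes one full turn.
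\end{proof}

\subsection{Irrational exponents}

Now let $C$ be the $\ell_q$ unit ball with $q>1$ irrational. Let $G$ be a $(2,2)$-sparse planar graph with $n$ vertices and $m\geq2$ edges, and let $S$ be the component of $S_{G,C}$ given by Lemma \ref{l:turn}. For $e=vw$, let $X_e$ and $Y_e$ be the absolute values of the two coordinates of $(p_w-p_v)/(r_v+r_w)$, so that
\[
X_e^q+Y_e^q=1\quad\text{on }S.
\]
Call the subsets $\{X_e=0\}$ and $\{Y_e=0\}$ of $S$ the \emph{walls}, and the components of the complement of their union the \emph{chambers}. Each chamber is an analytic manifold.

\begin{lemma}\label{l:logs}
On each chamber, the $2m$ functions $\log X_e,\log Y_e$ are linearly independent over $\R$ modulo constants.
\end{lemma}

\begin{proof}
By Lemma \ref{l:turn} and Proposition \ref{p:two}, the walls are non-empty closed $C^1$ hypersurfaces, any two of which are disjoint or transversal. Removing the points that lie on more than one wall thus leaves a connected open set $S'\subset S$ that meets every wall.

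Suppose that $R:=\sum_e(\alpha_e\log X_e+\beta_e\log Y_e)$ equals a constant $c$ on a chamber. Consider a point of $S'$ on the boundary of this chamber. By symmetry we may assume that it lies on the wall $\{Y_e=0\}$, where $e=vw$. Write $p_w-p_v=\xi(1,\sigma)$. Complete the slope $\sigma$ to local coordinates $(\sigma,u)$ on $S$, where $u$ is a tuple of linear functions. The equations $\gamma_h=0$ with $h\neq e$ are analytic near our point, and the remaining one is
\[
|\xi|(1+\omega)^{1/q}-r_v-r_w=0,\qquad\text{where }\omega=|\sigma|^q.
\]
Regard $\omega$ as an independent parameter. At $\omega=0$, the differential of the left side with respect to $(p,r)$ is $d\gamma_e$ at our point. By the analytic implicit function theorem, $(p,r)$ is therefore an analytic function of $(\sigma,\omega,u)$. Since $Y_e=|\sigma|X_e$, we obtain
\[
R=\beta_e\log|\sigma|+\Phi(\sigma,|\sigma|^q,u)
\]
near our point, with $\Phi$ analytic.

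On one side of the wall $R=c$, so $\beta_e=0$. The exponents $i+jq$, for integers $i,j\geq0$, are all distinct. Considering the term of least exponent in the power series of $\Phi-c$, we see that $\Phi\equiv c$. Thus $R=c$ on the other side of the wall as well. As $S'$ is connected, $R=c$ on every chamber. As $S'$ meets every wall, all $\alpha_e$ and $\beta_e$ vanish.
\end{proof}

To turn linear independence into algebraic independence we use Ax's theorem. Its use for irrational powers is familiar from model theory; see \cite{zilber}.

\begin{theorem}\cite[Theorem 3]{ax}\label{t:ax}
Let $f_1,\ldots,f_N$ be analytic functions on a connected open subset of $\R^D$ that are linearly independent over $\Q$ modulo constants. Then the transcendence degree of $\R(f_1,\ldots,f_N,e^{f_1},\ldots,e^{f_N})$ over $\R$ is at least $N$ plus the generic rank of the Jacobian matrix of $(f_1,\ldots,f_N)$.
\end{theorem}

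\begin{proof}[Proof of Theorem \ref{t:lq}]
Packings with at most one contact are independent, so let $G$ be as above. Work in a connected coordinate chart of a chamber, which has dimension $D=3n-m$. By Lemma \ref{l:logs} and the irrationality of $q$, the $4m$ functions
\[
\log X_e,\quad\log Y_e,\quad q\log X_e,\quad q\log Y_e
\]
are linearly independent over $\Q$ modulo constants. Let their Jacobian have generic rank $D-j$. Adjoin $j$ of the coordinates of $(p,r)$ so as to raise the rank to $D$; this preserves the linear independence. By Theorem \ref{t:ax}, these functions and their exponentials generate a field of transcendence degree at least
\[
4m+j+D=3n+3m+j.
\]
On the other hand, $X_e,Y_e\in\R(p,r)$ and $Y_e^q=1-X_e^q$. So this field lies in the one generated over $\R$ by the $3n$ coordinates, the exponentials of $j$ of them, the $2m$ logarithms, and the $m$ functions $X_e^q$. There are exactly $3n+3m+j$ of these, so they are algebraically independent. In particular, the $X_e^q$ are algebraically independent over $\R(p,r)$.

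The normal at the edge $e$ is $\big(\pm X_e^q/X_e,\ \pm(1-X_e^q)/Y_e\big)$, with signs that are constant on the chamber. By Lemma \ref{l:forests}, some $m\times m$ minor of the rigidity matrix is a non-zero polynomial in the $X_e^q$ over $\R(p,r)$. It does not vanish identically, so the chamber contains an independent packing.
\end{proof}

\begin{finalremark}
Our results settle Conjecture \ref{conj}, but they do not classify the universal bodies. By Theorem \ref{t:trans}, a body that is not universal has an analytic arc solving an algebraic differential equation. By Theorem \ref{t:lq}, such an arc need not be an obstruction. The counterexamples of Theorem \ref{t:counter} cannot have an analytic boundary, since an analytic boundary containing an elliptical arc is an ellipse. We do not know whether every non-elliptical regular symmetric body with analytic boundary is universal, nor whether Theorem \ref{t:lq} extends to rational $q\neq2$.
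\end{finalremark}

\begin{thebibliography}{99}

\bibitem{ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) 93 (1971), 252--268.

\bibitem{cgt} R.~Connelly, S.~J.~Gortler and L.~Theran, \emph{Rigidity for sticky discs}, Proc. R. Soc. A 475 (2019), 20180773.

\bibitem{dewar} S.~Dewar, \emph{Homothetic packings of centrally symmetric convex bodies}, Geom. Dedicata 216 (2022), article 11. Numbering follows arXiv:2011.03436.

\bibitem{squares} S.~Dewar, \emph{How many contacts can exist between oriented squares of various sizes?}, arXiv:2210.10422.

\bibitem{spheres} S.~Dewar, \emph{Identifying contact graphs of sphere packings with generic radii}, arXiv:2302.12588.

\bibitem{holder} O.~H\"older, \emph{Ueber die Eigenschaft der Gammafunction keiner algebraischen Differentialgleichung zu gen\"ugen}, Math. Ann. 28 (1887), 1--13.

\bibitem{jarai} A.~J\'arai, \emph{Regularity Properties of Functional Equations in Several Variables}, Springer, New York, 2005.

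\bibitem{nw} C.~St.~J.~A.~Nash-Williams, \emph{Decomposition of finite graphs into forests}, J. London Math. Soc. 39 (1964), 12.

\bibitem{rs} B.~Rodin and D.~Sullivan, \emph{The convergence of circle packings to the Riemann mapping}, J. Differential Geom. 26 (1987), 349--360.

\bibitem{schramm90} O.~Schramm, \emph{Packing two-dimensional bodies with prescribed combinatorics and applications to the construction of conformal and quasiconformal mappings}, Ph.D. thesis, Princeton University, 1990.

\bibitem{schramm91} O.~Schramm, \emph{Existence and uniqueness of packings with specified combinatorics}, Israel J. Math. 73 (1991), 321--341.

\bibitem{ww} N.~White and W.~Whiteley, \emph{The algebraic geometry of motions of bar-and-body frameworks}, SIAM J. Algebraic Discrete Methods 8 (1987), 1--32.

\bibitem{zilber} B.~Zilber, \emph{Raising to powers in algebraically closed fields}, J. Math. Log. 3 (2003), 217--238.

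\end{thebibliography}

\end{document}
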